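# Descent equations for all Chern characters, simple loops, and the second Kashiwara–Vergne equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Naef, Xu and Zhu matched universal solutions of the descent equations for the second Chern class with solutions of the first Kashiwara–Vergne (KV) equation. We show that, under their bijection, the second KV equation says that the bottom component $\omega_0$ is killed by the Turaev cobracket. We also show that Drinfeld associators correspond to those $\omega_0$ which are series in simple closed curves. Both conditions make sense for $\operatorname{tr}F^r$. We solve them for every $r$ by an explicit convergent formula, and deduce that rational solutions exist.

## 1. Setting and results

### 1.1 Universal descent

Let $\Bbbk$ be a field of characteristic zero. Let $L_n\subset U_n$ be the free Lie and free associative algebras on $x_1,\dots,x_n$. Let $\mathcal L_n$ be the free Lie superalgebra on $A,dA,x_j,dx_j$, of degrees $1,2,0,1$. Everything is completed with respect to *length*, the number of letters.

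Write $\operatorname{tr}$ for the projection to graded cyclic words, and $\langle a_1,\dots,a_r\rangle$ for the trace of the graded symmetrized product. Let $\Omega_n^{(r)}$ be the closed span of these elements for $a_i\in\mathcal L_n$, and let $\mathcal F_n^{(r)}$ be its degree zero part. By the PBW theorem, $\Omega_n^{(r)}$ is the space of coinvariants of $\operatorname{Sym}^r\mathcal L_n$. Its elements can therefore be evaluated on any Lie algebra with an invariant polynomial of degree $r$. For $r=2$ these are the spaces of [ANXZ].

We have $\operatorname{tr}U_n=\prod_{r\ge0}\mathcal F_n^{(r)}$. The projections $\operatorname{pr}_r$ commute with derivations and automorphisms of $L_n$.

Put $\Delta=\sum_{j=0}^{n+1}(-1)^j\Delta_j$, where the cofaces commute with $d$ and act as follows:

- $\Delta_0$ sends $A\mapsto e^{-x_1}Ae^{x_1}+e^{-x_1}de^{x_1}$ and $x_i\mapsto x_{i+1}$.
- For $1\le j\le n$, $\Delta_j$ sends $x_j\mapsto\log(e^{x_j}e^{x_{j+1}})$ and shifts the later variables.
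- $\Delta_{n+1}$ is the inclusion.

Let $\partial$ be the length-preserving part of $\Delta$.

Let $F=dA+A^2$ and $p_r=\operatorname{tr}F^r/r!$. A *primitive* of $p_r$ is a collection of $k$-forms $\omega_k\in\Omega^{(r)}_{2r-1-k}$, for $0\le k\le 2r-1$, satisfying
$$d\omega_{2r-1}=p_r,\qquad d\omega_{k-1}+(-1)^k\Delta\omega_k=0\qquad(\omega_{-1}=0).\tag{1}$$

We will use the element
$$\phi_r=\sum_{\sigma\in S_{2r-1}}\operatorname{sgn}(\sigma)\operatorname{tr}(x_{\sigma1}\cdots x_{\sigma(2r-1)})
=2^{1-r}\sum_\sigma\operatorname{sgn}(\sigma)\big\langle x_{\sigma1},[x_{\sigma2},x_{\sigma3}],\dots,[x_{\sigma(2r-2)},x_{\sigma(2r-1)}]\big\rangle.\tag{2}$$

Two facts are standard (cf. [Dr], [ANXZ, §2]). First, $d$ is acyclic for $r\ge1$. Second, the $\partial$-cohomology of cyclic words is represented by the multilinear skew-symmetric ones, so in positive degrees it is spanned by the $\phi_r$. Filtering by length shows that $H^*(\mathcal F_\bullet^{(r)},\Delta)$ is a line. It is spanned by the class $[\phi_r]$ of any cocycle with lowest term $\phi_r$.

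### 1.2 The KV equations

The Lie algebra $\mathfrak{tder}_n=L_n^n$ acts on $L_n$ by $u.x_i=[u_i,x_i]$. Its subalgebra $\mathfrak{sder}_n$ is the annihilator of $\sum x_i$. The corresponding groups are $\mathrm{TAut}_n$ and $\mathrm{SAut}_n$.

Write $u_i=\sum_k u_i^kx_k$ in $U_n$. The cocycles
$$c(u)=\sum_i\operatorname{tr}(x_i\,du_i),\qquad \operatorname{div}u=\sum_i\operatorname{tr}(x_iu_i^i)$$
integrate to group cocycles $C$ and $J$. The KV equations for $g\in\mathrm{TAut}_2$ are
$$g(x_1+x_2)=\log(e^{x_1}e^{x_2}),\tag{KV1}$$
$$J(g)=\operatorname{tr}\big(f(x_1)+f(x_2)-f(\log(e^{x_1}e^{x_2}))\big)\quad\text{for some }f\in\Bbbk[[x]].\tag{KV2}$$
Put $\Phi_g=(g^{1,2}g^{12,3})^{-1}g^{2,3}g^{1,23}$, in the usual coface notation.

Let $t_{jk}\in\mathfrak{sder}_n$ have $x_k$ in place $j$, $x_j$ in place $k$, and zeros elsewhere. These elements generate a copy of the completed Drinfeld–Kohno Lie algebra $\mathfrak t_n$ [AT, §3].

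### 1.3 Loops

Identify $e^{x_1},\dots,e^{x_n}$ with the standard generators of the fundamental group of the $n$-punctured plane. A free loop $\gamma$ then defines $\operatorname{tr}\gamma\in\operatorname{tr}U_n$. A *simple loop* is an embedded counterclockwise loop.

The Turaev cobracket for the blackboard framing is the continuous map given on a generic immersed loop by
$$\delta\operatorname{tr}\gamma=\sum_q\pm\operatorname{tr}\gamma_q'\wedge\operatorname{tr}\gamma_q''+\operatorname{rot}(\gamma)\,\operatorname{tr}\gamma\wedge1 .$$
Here $q$ runs over the double points, $\gamma_q'$ and $\gamma_q''$ are the two loops at $q$, and $\pm$ is the local intersection sign [AKKN, AN].

Call a primitive of $p_r$ **simple** if $\omega_0$ lies in the closed span of the elements $\operatorname{tr}(\log\gamma)^r$, with $\gamma$ a simple loop.

### 1.4 Previous results

The main theorem of [ANXZ] states that primitives of $p_2$ correspond bijectively to pairs $(g,\lambda)$, with $g$ a solution of (KV1) and $\lambda\in\Bbbk$. The correspondence is
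$$\omega_1=C(g)+\lambda\,\Delta\operatorname{tr}(Ax_1).\tag{3}$$
Moreover, $[\omega_0]$ is the class with lowest term $-\frac1{12}\operatorname{tr}(x_1[x_2,x_3])$.

The sign in front of $C$ depends on conventions. With ours, it is fixed by the length two solution $\omega_1=-\frac12\operatorname{tr}(x_1dx_2)$, which corresponds to $\log g=(-\frac12x_2,0)+\cdots$.

That theorem concerns only $r=2$ and only (KV1). The full KV problem was solved in [AM] and related to associators in [AT, AET]. In [AKKN], (KV2) is characterized by the condition that $g$ intertwine the whole cobracket with its associated graded; see also [Ma, AN]. Descent equations for 2-term $L_\infty$-algebras are studied in [WSY]. I know of no earlier analogue of the full KV theorem for higher characteristic classes.

### 1.5 New results

**Theorem 1.** *Let $\omega$ be the primitive of $p_2$ corresponding to $(g,\lambda)$.*

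*(a) The automorphism $g$ satisfies (KV2) if and only if $\delta\omega_0=0$.*

*(b) We have $\Phi_g^{-1}=\varphi(t_{12},t_{23})$ for a Drinfeld associator $\varphi$ if and only if $\omega$ is simple and $\omega_0$ has no terms of length two.*

Thus $\delta\omega_0=0$ is a second KV equation for every $r$, and simplicity is the analogue of coming from an associator. The main theorem solves both conditions.

**Theorem 2.** *Let $r\ge2$ and $n=2r-1$.*

*(a) Over $\mathbb C$, $p_r$ has an explicit **simple** primitive with $\delta\omega_0=0$. All its components have positive radius of convergence. Its bottom component is*
$$\omega_0=(-1)^{r-1}\frac{(r-1)!}{(2r-1)!}\int_{0<s_1<\dots<s_n<1}\Psi_s(\phi_r)\,ds_1\cdots ds_n,\tag{4}$$
*where $\Psi_s$ is the inverse monodromy automorphism of $L_n$ defined in §2.*

*(b) A simple primitive of $p_r$ with $\delta\omega_0=0$ exists over $\mathbb Q$, as a formal series.*

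*(c) The bottom components of arbitrary primitives of $p_r$ are exactly the cocycles in the class*
$$(-1)^{r-1}\frac{(r-1)!}{((2r-1)!)^2}\,[\phi_r].$$

Positive radius of convergence means that the norm $\|a\|_\rho=\sum_v|a_v|\rho^{\operatorname{length}(v)}$ is finite for some $\rho>0$. The sum runs over words or cyclic words.

Part (c) is a form of classical transgression, and for $r=2$ it recovers the constant $-1/12$. By Theorem 1, existence for $r=2$ recovers the KV theorem and Drinfeld's theorem on rational associators. Neither is used to prove Theorem 2. The new statements are Theorem 1, formula (4), and Theorem 2(a,b) for all $r\ge3$.

Integrating Chern–Simons forms over equivariant simplices is classical (van Est, Dupont [Du], Faddeev–Shatashvili [FS]). What is new here is the choice of simplices: we obtain them by Birkhoff factorization of step functions.

## 2. Simplices from Birkhoff factorization

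In §§2–4 we work over $\mathbb C$. Analytic statements are meant coefficientwise unless a norm is specified.

Let $\Sigma^n=\{0=s_0\le s_1\le\dots\le s_n\le s_{n+1}=1\}$, with barycentric coordinates $b_j=s_{j+1}-s_j$. Orient it by
$$db_1\cdots db_n=(-ds_1)\cdots(-ds_n).$$
Put $\epsilon(s)=\min_jb_j$ and $\zeta_j=e^{2\pi is_j}$. Let $f_s$ be the step function on the unit circle that equals $e^{x_1}\cdots e^{x_j}$ on the arc $I_j$ from $\zeta_j$ to $\zeta_{j+1}$, for $0\le j\le n$.

Let $\Pi$ be the projection of $L^2(S^1)$ onto the strictly positive Fourier modes. Let $f$ be a $U_n$-valued step function whose length zero term is $1$. There is a unique $Y_f\in1+\Pi L^2$ with $\Pi(fY_f)=0$, namely
$$Y_f=\sum_{k\ge0}\big(-\Pi\circ(f-1)\big)^k1.\tag{5}$$
This sum is finite in each length. Let $m(f)$ be the mean value of $fY_f$. For a constant $a$ with length zero term $1$, uniqueness gives $m(af)=a\,m(f)$.

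Put $m_n(s)=m(f_s)$. Multiplication by a coefficient of $f_s$ is uniformly bounded on $L^2$ and strongly continuous in $s$. Hence $m_n$ is continuous on the closed simplex. Comparing step functions on the faces gives
$$m_n|_{b_0=0}=e^{x_1}\Delta_0m_{n-1},\qquad m_n|_{b_j=0}=\Delta_jm_{n-1}\quad(1\le j\le n).\tag{6}$$

We compute $m_n$ using a Fuchsian system, following the classical method of Plemelj and Schlesinger. Let $s$ be an interior point. For $y_1,\dots,y_n\in L_n$ put
$$y_0=-\sum_{j\geq1} y_j,\qquad \nu_y=\frac1{2\pi i}\sum_{j=0}^n\frac{y_j\,dw}{w-\zeta_j}.$$
This form is regular at $\infty$. Let $\operatorname{hol}_y$ be the holonomy of $dY=Y\nu_y$, with paths composed from left to right.

Let $\pi_j$ be a ray from $0$ to $\infty$ through $I_j$, and put $\gamma_j=\pi_{j-1}\pi_j^{-1}$. The $\gamma_j$ are standard counterclockwise generators for the plane $\mathbb P^1\setminus\{1\}$ punctured at $\zeta_1,\dots,\zeta_n$.

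The substitution $x_j\mapsto\log\operatorname{hol}_x(\gamma_j)=x_j+\cdots$ is an automorphism of $L_n$ that depends smoothly on $s$. **Define $\Psi_s$ to be its inverse.** From now on $y_j=\Psi_s(x_j)$, so that
$$\operatorname{hol}_y(\gamma_j)=e^{x_j}.$$

**Lemma 3.** *The map $m_n$ takes values in $\exp L_n$ and is smooth in the interior, where*
$$m_n^{-1}d_sm_n=-\sum_{j=1}^ny_j\,ds_j.$$

*Proof.* Let $Y_+$ solve $dY=Y\nu_y$ in the unit disc, with $Y_+(0)=1$. Let $Y_-$ be its continuation to the exterior through $I_0$. On $I_j$ we have
$$Y_-=\operatorname{hol}_y(\pi_0\pi_j^{-1})Y_+=e^{x_1}\cdots e^{x_j}Y_+=f_sY_+.$$
The coefficients of $Y_\pm$ are iterated integrals, which grow at most like powers of a logarithm at the poles. They therefore lie in the Hardy spaces $H^2$ of the two discs. Hence $Y_+=Y_{f_s}$, and
$$m_n=Y_-(\infty)=\operatorname{hol}_y(\pi_0).$$
This is smooth and group-like. By continuity, $m_n$ is also group-like on the boundary.

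The monodromy of $Y$ does not depend on $s$. So $B_j=Y^{-1}\partial_{s_j}Y$ is single-valued, and it is holomorphic away from the $\zeta_k$.

Near $\zeta_k$, write a branch of $Y$ as $(w-\zeta_k)^{\ell_k/2\pi i}H_k$, where $e^{\ell_k}$ is its local monodromy. The element $\ell_k$ does not depend on $s$. The function $H_k$ is single-valued with logarithmic growth, hence holomorphic. It is smooth in $s$ by Cauchy's formula. Comparing residues gives $y_k=(H_k^{-1}\ell_kH_k)(\zeta_k)$.

Differentiating this local expression in $s_j$ shows that the only singularity of $B_j$ is a simple pole at $\zeta_j$, with residue $-\zeta_jy_j$. Since $B_j(0)=0$, we get
$$B_j=-y_j\frac{w}{w-\zeta_j}.$$
Now set $w=\infty$. ∎

The residue formula shows that $\Psi_s(x_j)$ is conjugate to $x_j$, and that $\Psi_s(\sum x_j)$ is conjugate to $\log(e^{x_1}\cdots e^{x_n})$. So, up to an inner automorphism, each $\Psi_s$ solves (KV1) in $n$ variables.

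**Lemma 4.** *For each $\eta>0$ there are $\rho,K>0$ such that, for all interior $s$,*
$$\|m_n^{\pm1}\|_\rho\le K,\qquad\|y_j\|_\rho\le K\epsilon(s)^{-\eta}.$$

*Proof.* Take a finite $p\ge\max(2,2/\eta)$. By M. Riesz's theorem, $\Pi$ has finite norm $c_p$ on $L^p$. Choose $\rho$ with $c_p(e^{n\rho}-1)\le\frac12$. The coefficients of $f_s$ are dominated by those of $e^{x_1}\cdots e^{x_n}$, so (5) gives
$$\sum_v\rho^{\operatorname{length}(v)}\|(Y_+)_v\|_{L^p}\le2.$$
This bounds $m_n$. By Cauchy's formula and Hölder's inequality, it also gives, uniformly in $s$,
$$\|Y_+(w)\|_\rho=O\big((1-|w|)^{-1/p}\big),\qquad\|Y_+'(w)\|_\rho=O\big((1-|w|)^{-1-1/p}\big).$$
The inverse of a group-like element is its antipode, which has the same norm. Hence $m_n^{-1}$ is bounded too, and
$$\Big\|\sum_{k=0}^n\frac{y_k}{w-\zeta_k}\Big\|_\rho=O\big((1-|w|)^{-1-2/p}\big).$$

Truncate at any length. Choose $j$ with $\|y_j\|_\rho$ maximal, and put $w=(1-\epsilon/n)\zeta_j$. For $k\ne j$ we have $|\zeta_j-\zeta_k|\ge4\epsilon$, so $|w-\zeta_k|\ge3\epsilon$. The left side is therefore at least $\frac{2n}{3\epsilon}\|y_j\|_\rho$. Thus $\|y_j\|_\rho=O(\epsilon^{-2/p})$, uniformly in the truncation. ∎

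The map $m_n$ need not be smooth at the boundary, so Stokes' formula requires proof.

**Lemma 5.** *Let $V$ be a truncation of $L_n$ by length. Let $\xi=\log m_n:\Sigma^n\to V$, and let $\xi_j$ be its restriction to the face $b_j=0$. For every polynomial $(n-1)$-form $\alpha$ on $V$,*
$$\int_{\Sigma^n}\xi^*d\alpha=\sum_{j=0}^n(-1)^j\int_{\Sigma^{n-1}}\xi_j^*\alpha,$$
*and all the integrals converge absolutely.*

*Proof.* Fix $\eta<1/n$. The map $\xi$ is continuous, and its derivative is $O(\epsilon^{-\eta})$ by Lemmas 3 and 4. By (6), each $\xi_j$ satisfies the corresponding estimate on $\Sigma^{n-1}$. Since $\epsilon^{-n\eta}$ is integrable, the integrals converge absolutely.

Let $R_\tau$ be the homothety of ratio $1-\tau$ of $\Sigma^n$ about its barycentre. Let $R'_\tau$ be the analogous homothety of the $j$-th face. On that face, the maps $\xi\circ R_\tau$ and $\xi_j\circ R'_\tau$ are smooth and uniformly bounded, with derivatives $O(\tau^{-\eta})$. Integrating along the rays of the homotheties shows that both are within $O(\tau^{1-\eta})$ of $\xi_j$.

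Apply Stokes' theorem to the straight-line homotopy between these two maps. The interior term and the lateral terms each contain one derivative in the homotopy direction and at most $n-1$ others. So the integrals of $\alpha$ over the two maps differ by $O(\tau^{1-n\eta})$.

Finally, apply Stokes' theorem to $\xi\circ R_\tau$ on $\Sigma^n$ and let $\tau\to0$. ∎

## 3. The explicit primitive

The Chern–Simons form
$$\mathrm{CS}_r(A)=\frac1{(r-1)!}\int_0^1\operatorname{tr}\big(A(\tau\,dA+\tau^2A^2)^{r-1}\big)\,d\tau$$
lies in $\Omega_0^{(r)}$ and has differential $p_r$. On $\Sigma^n$ use the total differential $d_s+d$, and put
$$\mathbf A_n=m_n^{-1}Am_n+m_n^{-1}(d_s+d)m_n,\qquad T_n=\mathrm{CS}_r(\mathbf A_n).$$
Writing forms on the simplex to the left, define
$$\boxed{\ \omega_{2r-1-n}=\int_{\Sigma^n}T_n\ }\qquad(0\le n\le 2r-1).\tag{7}$$

**Descent.** The curvature of $\mathbf A_n$ is $m_n^{-1}Fm_n$, so $(d_s+d)T_n=p_r$. For $n=0$ this is the first equation of (1).

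In each length, $T_n$ is the pullback under $\log m_n$ of a polynomial form with values in a finite-dimensional space. By (6), the corresponding pullback to the $j$-th face is $\Delta_jT_{n-1}$. Lemma 5 therefore gives, for $n\ge1$,
$$\Delta\int_{\Sigma^{n-1}}T_{n-1}+(-1)^nd\int_{\Sigma^n}T_n=0.$$
For $1\le n\le2r$ these are the remaining equations of (1). When $n=2r$, the second integral vanishes for degree reasons.

**Convergence.** The form $T_n$ is the trace of a polynomial in $\mathbf A_n$ and $m_n^{-1}Fm_n$. Apply Lemma 4 with $n\eta<1$, and decrease $\rho$ so that $dm_n$ is also bounded. The integrand of (7) then has norm $O(\epsilon^{-n\eta})$, which is integrable. So every component has finite norm.

**The bottom component.** For $n=2r-1$, only the flat form $\theta=-\sum y_j\,ds_j$ contributes. Using $d_s\theta=-\theta^2$ and the beta integral, we get
$$\mathrm{CS}_r(\theta)=(-1)^{r-1}\frac{(r-1)!}{(2r-1)!}\operatorname{tr}\theta^{n},\qquad\operatorname{tr}\theta^n=\Psi_s(\phi_r)\,db_1\cdots db_n.$$
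This is formula (4).

## 4. Simple loops and the proof of Theorem 2

Let $\mathcal M_n\subset\operatorname{tr}U_n$ be the closed span of the elements $\operatorname{tr}\gamma$, with $\gamma$ simple.

**Lemma 6.** *For $\mu\in\mathcal M_n$ and $r\ge1$, we have $\delta(\operatorname{pr}_r\mu)=\operatorname{pr}_{r-1}\mu\wedge1$.*

*Proof.* Let $\gamma$ be simple. Draw $\gamma^k$ as a spiral in a thin annulus, with $k-1$ double points. Up to a common sign, these contribute
$$\sum_{a=1}^{k-1}\operatorname{tr}\gamma^a\wedge\operatorname{tr}\gamma^{k-a}=0.$$
The rotation number is $k$. Hence $\delta\operatorname{tr}\gamma^k=k\operatorname{tr}\gamma^k\wedge1$.

Now $\operatorname{tr}\gamma^k=\sum_rk^r\operatorname{pr}_r\operatorname{tr}\gamma$. In each length both sides of the previous identity are polynomials in $k$, so we may compare coefficients of $k^r$. The lemma follows by linearity and continuity. ∎

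**Lemma 7.** *The space $N=\Psi_s^{-1}\mathcal M_n$ is independent of $s$. It is stable under $\mathfrak t_n$. It contains $\operatorname{tr}e^{x_I}$ for every $I\subset\{1,\dots,n\}$, where $x_I=\sum_{j\in I}x_j$.*

*Proof.* For a configuration $z$ of $n$ distinct points in $\mathbb C$, put
$$\nu=\frac1{2\pi i}\sum_j\frac{x_j\,dw}{w-z_j}.$$
Let $W_z(\gamma)$ be the trace of its holonomy along $\gamma$. Let $N_z$ be the closed span of the $W_z(\gamma)$ with $\gamma$ simple. A Möbius transformation sending $1$ to $\infty$ shows that $\Psi_s^{-1}\mathcal M_n$ is one of the spaces $N_z$.

For a fixed loop, $W_z(\gamma)$ satisfies the Knizhnik–Zamolodchikov equation (cf. [AN, §3]):
$$d_zW=\frac1{2\pi i}\sum_{j<k}t_{jk}W\;d\log(z_j-z_k).\tag{8}$$
Indeed, put $B=-x_j/(2\pi i(w-z_j))$. Partial fractions give
$$\partial_{z_j}\nu-\frac1{2\pi i}\sum_{k\ne j}\frac{t_{jk}\nu}{z_j-z_k}=d_wB+[\nu,B].$$
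The right side is an infinitesimal gauge transformation, which does not change traces of holonomies.

A path of configurations extends to an isotopy of the plane, and isotopies preserve simple loops. So parallel transport for (8) carries $N_z$ onto $N_{z'}$. In particular, $N_z$ is stable under monodromy.

The monodromy is pro-unipotent, so $N_z$ is also stable under its logarithms. A meridian of the divisor $z_j=z_k$ has logarithm $t_{jk}$ modulo $[\mathfrak t_n,\mathfrak t_n]$. These logarithms generate $\mathfrak t_n$ topologically, so $N_z$ is $\mathfrak t_n$-stable. Every parallel transport lies in $\exp\mathfrak t_n$. Therefore $N_z=N$ is independent of $z$.

Finally, let $\gamma$ be the unit circle. Let $z_j\to0$ for $j\in I$, and let $z_j\to\infty$ for $j\notin I$. Then $W_z(\gamma)\to\operatorname{tr}e^{x_I}$ coefficientwise. Each truncation of $N$ is a finite-dimensional linear subspace, so it contains the truncated limit. Since $N$ is closed in the length topology, it contains the limit. ∎

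**Proof of Theorem 2(a).** Let $n=2r-1$ and $O=\{1,3,\dots,2r-1\}$. By Lemma 7, $N$ contains
$$\mu_O=\sum_{I\subset O}(-1)^{r-|I|}\operatorname{tr}e^{x_I}.$$
Polarization gives
$$\operatorname{pr}_{r-1}\mu_O=0,\qquad\operatorname{pr}_r\mu_O=\langle x_1,x_3,\dots,x_{2r-1}\rangle.$$
Apply $t_{23}t_{45}\cdots t_{2r-2,2r-1}$ to $\mu_O$. The result lies in $N$ and is killed by $\operatorname{pr}_{r-1}$. Its image under $\operatorname{pr}_r$ is
$$\big\langle x_1,[x_2,x_3],\dots,[x_{2r-2},x_{2r-1}]\big\rangle.$$
The same construction works for any labelling of the variables. By (2), we obtain $\mu_0\in N$ with
$$\operatorname{pr}_{r-1}\mu_0=0,\qquad\operatorname{pr}_r\mu_0=\phi_r.$$

Now $\Psi_s\mu_0\in\mathcal M_n$ for every $s$. Replace $\phi_r$ by $\mu_0$ in (4). The integral converges coefficientwise, because $\eta$ in Lemma 4 is arbitrary. It defines an element $\mu$ with
$$\mu\in\mathcal M_n,\qquad\operatorname{pr}_{r-1}\mu=0,\qquad\operatorname{pr}_r\mu=\omega_0.\tag{9}$$
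Since $\operatorname{pr}_r\operatorname{tr}\gamma=\operatorname{tr}(\log\gamma)^r/r!$, the primitive (7) is simple. Lemma 6 gives $\delta\omega_0=0$. The other assertions were proved in §3. ∎

**Proof of Theorem 2(b).** Conditions (1) and (9) form a system of affine-linear equations in the coefficients of $(\omega,\mu)$. Each equation involves finitely many unknowns. The equations can be taken rational, because $\mathcal M_n$ is the closed span of rational vectors.

Choose a $\mathbb Q$-linear map $\mathbb C\to\mathbb Q$ fixing $1$, and apply it to every coefficient. The result is a rational solution of (1) and (9). As above, it is simple and satisfies $\delta\omega_0=0$. ∎

**Proof of Theorem 2(c).** We have $\Psi_s\phi_r=\phi_r+\cdots$, and $\Sigma^n$ has volume $1/n!$. So (4), and also the rational solution just constructed, lie in the stated class.

Since $d$ is acyclic, any two primitives differ by a total coboundary. Their bottom components are therefore cohomologous. Conversely, adding the total coboundary of $\beta\in\mathcal F^{(r)}_{2r-2}$ changes $\omega_0$ by $\Delta\beta$. ∎

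## 5. Proof of Theorem 1

### 5.1 Quoted results

**(K1)** [Dr; ANXZ, §3]. The formula $dH=\sum\operatorname{tr}(u_i\,dx_i)$ defines an isomorphism $H\mapsto u_H$ from $\mathcal F_n^{(2)}$ to $\mathfrak{sder}_n$. It commutes with permutations and with $\partial$. For $v\in\mathfrak{sder}_n$ we have $u_{v.H}=[v,u_H]$.

**(K2)** [AT; ANXZ, §3]. The cocycles $c$ and $\operatorname{div}$ commute with the linear cofaces, such as $u\mapsto u^{12,3}$. If $g$ satisfies (KV1), then $\Phi_g\in\mathrm{SAut}_3$ and $\Phi_g^{-1}$ satisfies Drinfeld's pentagon equation.

**(K3)** [AKKN]. The lowest order part of $\delta$ lowers length by one. On a cyclic word it is
$$\delta^{\rm gr}H=\sum_{H=\operatorname{tr}(x_iax_ib)}\operatorname{tr}(x_ia)\wedge\operatorname{tr}b,$$
summed over ordered pairs of distinct positions carrying the same letter. For $H\in\mathcal F_n^{(2)}$, this is the image of $\operatorname{div}u_H$ under the injective map induced by $(1\otimes\text{antipode})\circ\text{coproduct}$.

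**(K4)** [AKKN, §7]. Put $z=\log(e^{x_1}\cdots e^{x_n})$. Suppose $G\in\mathrm{TAut}_n$ satisfies $G(\sum x_i)=z$ and $J(G)=\operatorname{tr}(\sum f(x_i)-f(z))$ for some $f$. Then $\delta\circ G=(G\otimes G)\circ\delta^{\rm gr}$.

**(K5)** [Fu]. A group-like series $\varphi(a,b)=1+\frac1{24}[a,b]+\cdots$ that satisfies the pentagon equation also satisfies the hexagon equations. It is therefore a Drinfeld associator.

### 5.2 A formula for $\omega_0$

The device below, differentiating along the grading, goes back to [Dr, §5].

If $u=u_H$ has degree $k$, then $\sum\operatorname{tr}(x_iu_i)=(k+1)H$. Hence $c(u)=k\,dH$. For $u=\sum_k u_{H_k}$, with $u_{H_k}$ of degree $k$, it follows that
$$C(e^u)=d\,h(e^u),\qquad h(e^u)=\frac{e^u-1}{u}\cdot\sum_kkH_k.$$
By (K1), this has the following consequence.

**(∗)** *Let $\mathfrak h\subset\mathfrak{sder}_n$ be a closed graded Lie subalgebra. If $u\in\mathfrak h$, then $u_{h(e^u)}\in\mathfrak h$. If $v$ has degree $k$ and $u\in v+\mathfrak h$ modulo degrees $>k$, then $u_{h(e^u)}\in kv+\mathfrak h$ modulo degrees $>k$.*

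Put $G=g^{1,2}g^{12,3}$, $G'=g^{2,3}g^{1,23}$ and $\Phi=\Phi_g$, so that $G'=G\Phi$. As in [ANXZ], the cocycle identity and (KV1) give
$$\Delta C(g)=C(G')-C(G)=G.C(\Phi).$$
By (1) and (3), the left side equals $d\omega_0$. Hence
$$\omega_0=G.h(\Phi).\tag{10}$$

### 5.3 Proof of (a)

Suppose $g$ satisfies (KV2). The cocycle identity gives
$$J(G)=J(G')=\operatorname{tr}\Big(\sum_{i=1}^3f(x_i)-f\big(\log(e^{x_1}e^{x_2}e^{x_3})\big)\Big).$$
So $J(\Phi)=0$. Since $J(e^u)=\frac{e^u-1}{u}\operatorname{div}u$, this means $\operatorname{div}\log\Phi=0$.

Apply (∗) to $\mathfrak h=\ker\operatorname{div}$. By (K3) we get $\delta^{\rm gr}h(\Phi)=0$. Then (K4) and (10) give $\delta\omega_0=0$.

Conversely, suppose $\delta\omega_0(g)=0$. Choose a solution $g_0$ of both KV equations, which exists by [AM, AT]. If $g\ne g_0$, write $g=g_0e^{u+\cdots}$, where $u=u_H\in\mathfrak{sder}_2$ has degree $k$ and the dots have higher degree. Then
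$$C(g)-C(g_0)=d\big(g_0.h(e^{u+\cdots})\big),$$
and therefore
$$\omega_0(g)-\omega_0(g_0)=\Delta\big(g_0.h(e^{u+\cdots})\big)=k\,\partial H+\text{longer terms}.$$

Both terms on the left are killed by $\delta$, so $\delta^{\rm gr}\partial H=0$. By (K1)–(K3), $\partial\operatorname{div}u=0$. Cyclic words have no $\partial$-cohomology in degree two, so for some $a\in\Bbbk$,
$$\operatorname{div}u=a\operatorname{tr}\big(x_1^k+x_2^k-(x_1+x_2)^k\big).$$
The derivation $u$ kills this expression. Thus $J(g_0e^u)=J(g_0)+g_0.\operatorname{div}u$. So $g_0e^u$ solves both KV equations, with $f$ replaced by $f+ax^k$, and it agrees with $g$ through degree $k$.

Iterating and passing to the limit shows that $g$ satisfies (KV2). ∎

### 5.4 Proof of (b)

Let $M\subset\mathcal F_3^{(2)}$ be the closed span of the elements $\frac12\operatorname{tr}(\log\gamma)^2$, with $\gamma$ simple. Let $X_H$ be the derivation of $L_3$ induced by $u_H$.

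The kernel of $X$ is spanned by the elements $\operatorname{tr}x_i^2$. These belong to $M$ and are fixed by $G$. Put $\mathfrak m=X(G^{-1}M)$. By (10),
$$\omega\text{ is simple}\iff X_{h(\Phi)}\in\mathfrak m.\tag{11}$$

**Claim.** *The space $\mathfrak m$ is the closed Lie algebra generated by $t_{12}$, $\Phi t_{23}\Phi^{-1}$ and $t=t_{12}+t_{13}+t_{23}$.*

The proof uses the idea of Kawazumi and Kuno [KK] that $\frac12\operatorname{tr}(\log\gamma)^2$ generates the Dehn twist along $\gamma$.

*Proof of the claim.* The braid group $B_3$ acts on $L_3$ through Artin's action on the free group. For $I=12,23,123$, let $\tau_I$ conjugate the generators indexed by $I$ by their ordered product, and fix the remaining generator if there is one. These three automorphisms generate the pure braid group.

The element $g^{12,3}$ commutes with $t_{12}$, and $g^{1,23}$ commutes with $t_{23}$. Together with (KV1), this gives
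$$G^{-1}\tau_{12}G=e^{t_{12}},\qquad G^{-1}\tau_{23}G=\Phi e^{t_{23}}\Phi^{-1},\qquad G^{-1}\tau_{123}G=e^t.$$

Simple loops enclosing at most one puncture contribute $0$ to $\mathfrak m$. The loop enclosing all three contributes $t$. The remaining simple loops are the $b(e^{x_1}e^{x_2})$ with $b\in B_3$.

The automorphism $\hat b=G^{-1}bG$ fixes $\sum x_i$ and permutes the conjugacy classes of the $x_i$. It is therefore a permutation composed with a special automorphism. We also have
$$G\operatorname{tr}(x_1+x_2)^2=\operatorname{tr}\big(\log(e^{x_1}e^{x_2})\big)^2.$$
By (K1), the loop $b(e^{x_1}e^{x_2})$ thus contributes
$$\hat b\,t_{12}\,\hat b^{-1}=\log\big(G^{-1}b\tau_{12}b^{-1}G\big).$$

Since $b\tau_{12}b^{-1}$ is a pure braid, the Baker–Campbell–Hausdorff formula shows that $\mathfrak m$ lies in the stated Lie algebra.

Conversely, $\mathfrak m$ contains the three generators, because $\tau_{23}$ is conjugate to $\tau_{12}$ in $B_3$. It is stable under conjugation by their exponentials, and hence under brackets with them. This proves the claim. ∎

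By (10), $\omega_0$ has no terms of length two exactly when $\log\Phi$ has no terms of degree one. Both conditions in (b) imply this, so we assume it from now on. In degrees at least two, an element of $\mathfrak{sder}_3$ is determined by the derivation it induces.

Suppose $\Phi\in\exp\mathfrak t_3$. The claim gives $\mathfrak m=\mathfrak t_3$. So $\omega$ is simple by (∗) and (11).

Conversely, let $\omega$ be simple. Suppose the terms of $\log\Phi$ of degree less than $k$ lie in $\mathfrak t_3$, and let $v$ be its term of degree $k$. By the claim, $\mathfrak m\subset\mathfrak t_3$ modulo degrees $>k$. By (∗) and (11), $kv\in\mathfrak t_3$. Induction on $k$ gives $\log\Phi\in\mathfrak t_3$.

In degrees at least two, $\mathfrak t_3$ coincides with the free Lie algebra on $t_{12},t_{23}$. So $\Phi^{-1}=\varphi(t_{12},t_{23})$ for a group-like series $\varphi$. It satisfies the pentagon equation by (K2), since $\mathfrak t_4$ embeds in $\mathfrak{sder}_4$.

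It remains to find the quadratic term of $\varphi$. The length three part of $\mathcal F_3^{(2)}$ is spanned by $H=\operatorname{tr}(x_1[x_2,x_3])=\phi_2/3$, and $u_H=[t_{12},t_{23}]$. Theorem 2(c) gives $\omega_0=-\frac1{12}H+\cdots$. By (10),
$$\log\Phi=-\tfrac1{24}[t_{12},t_{23}]+\cdots.$$
Hence $\varphi$ is a Drinfeld associator by (K5). ∎

## 6. The higher equation is a real constraint

**Proposition 8.** *For $r\ge3$, the primitives with $\delta\omega_0=0$ have infinite codimension among all primitives of $p_r$.*

*Proof.* Choose nonzero Lie monomials $a_2,\dots,a_r$ that together use each of $x_3,\dots,x_{2r-2}$ exactly once. Let $B\neq0$ be their symmetrized product. For $k\ge4$ put
$$\beta_k=\operatorname{tr}\big(\operatorname{ad}_{x_1}^k(x_2)\,B\big)\in\mathcal F^{(r)}_{2r-2}.$$

Let $\kappa$ be the component of $\delta^{\rm gr}$ whose second tensor factor is $1$. It sums over all ways of contracting two adjacent equal letters to one, and it commutes with the linear cofaces.

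The element $\kappa\beta_k$ is nonzero, since it contains $(k-1)\operatorname{tr}(x_1^{k-1}x_2B)$. In $\partial\kappa\beta_k$, consider the monomials containing $x_1$ at least once and $x_2$ at least twice. They arise only from the coface $x_1\mapsto x_1+x_2$, and their sum is nonzero because $k-1\ge3$.

So the elements $\delta\Delta\beta_k$ have nonzero lowest terms of distinct lengths, and they are linearly independent. By Theorem 2(c), each $\Delta\beta_k$ is a difference of bottom components of primitives. ∎
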